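\documentclass[reqno,11pt]{amsart}

\usepackage{mathrsfs, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\qb}{\overline{\mathbb{Q}}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Sl}{\mathscr{S}}
\newcommand{\Or}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
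\newcommand{\bN}{\mathbf{N}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\vac}{\varnothing}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\arccosh}{arccosh}

\title[The AMU conjecture for generic mapping classes]{On the Andersen-Masbaum-Ueno conjecture for generic mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Andersen-Masbaum-Ueno conjecture at prime levels for almost every mapping class of a closed surface of genus at least two. With probability tending to one, a random mapping class has infinite order in the Witten-Reshetikhin-Turaev $SO(3)$ representation of level $p$ for all but finitely many primes $p$.
\end{abstract}

\maketitle

\section{Introduction}
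Quantum $\mathfrak{sl}_2$ at a root of unity $\zeta$ of odd order produces a semisimple invariant of closed 3-manifolds, the Witten-Reshetikhin-Turaev (WRT) $SO(3)$ invariant $\tau_\zeta$, and a non-semisimple one, the Hennings invariant. Chen, Kuppum and Srinivasan \cite{cks} proved that the second equals the first times the order of the first homology, read as zero when that group is infinite. Whatever these invariants know beyond homology is therefore contained in the WRT theory, and one would like to know how much geometry this is. For surface homeomorphisms the expected answer is the conjecture of Andersen, Masbaum and Ueno \cite{amu}: a pseudo-Anosov mapping class should have infinite order in the WRT representations of all sufficiently large levels. In this note we prove this, at prime levels, for almost every mapping class.

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$ and $\Gamma$ its mapping class group. For a prime $p\ge5$ let $\rho_p:\Gamma\to \mathrm{PGL}(V_p)$ be the WRT $SO(3)$ representation of level $p$. We say that $\phi\in\Gamma$ has the {\em AMU property} if $\rho_p(\phi)$ has infinite order for all but finitely many primes $p$.

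\begin{thm}\label{thm1}
There are a homomorphism $\Gamma\to\GL_N(\bbz)$, whose image has connected Zariski closure, and a polynomial $P$ in the matrix entries, not identically zero on $\Gamma$, such that every $\phi$ with $P(\phi)\ne0$ has the AMU property.

Consequently, for any probability measure whose support generates $\Gamma$, the product of $n$ independent random elements has the AMU property with probability tending to $1$ as $n\to\infty$.
\end{thm}

The next theorem shows that such classes exist over every sufficiently general symplectic matrix. Let $\lambda_1^{\pm1},\ldots,\lambda_g^{\pm1}$ be the eigenvalues of $\phi$ on $H_1(\Sigma)$. Call $\phi$ {\em non-resonant} if there is no relation $\prod_i\lambda_i^{n_i}=1$ with $0<\sum_i|n_i|\le 9$. The Dehn twist along a simple closed curve $\gamma$ is denoted $t_\gamma$.

\begin{thm}\label{thm2}
If $\phi$ is non-resonant then there are separating simple closed curves $a$ and $b$ such that $\phi\,[t_a,t_b]^n$ has the AMU property for all integers $n$ with at most one exception.
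\end{thm}

The conjecture was proved for the four-holed sphere in \cite{amu} and for the one-holed torus in \cite{san}. It is also known for homological pseudo-Anosov maps of holed spheres \cite{ej}, for certain point-pushing maps \cite{ms}, and for families of monodromies whose Turaev-Viro invariants grow exponentially \cite{dk1, dk2}. The closest earlier work is that of Detcherry \cite{det} on the derived subgroup of the Johnson kernel. These results concern special surfaces or special families, and we know of no earlier one that covers a random mapping class, which is pseudo-Anosov by \cite{maher}. The difficulty is to treat one $\phi$ and all large $p$ at once. Density theorems such as \cite{lw} concern one level at a time, and asymptotic faithfulness \cite{andersen, fww} shows only that the order of $\rho_p(\phi)$ is eventually larger than any given number.

\begin{rmk}
We do not prove the full conjecture. Composite levels are not treated. Moreover our sufficient condition for the AMU property, Proposition \ref{crit}, is a finite algebraic computation for each $\phi$, and we do not know whether it succeeds for every non-resonant class. It does not apply to a general element of the Torelli group.
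\end{rmk}

\begin{rmk}
The proof puts $\phi$ in a normal form near the trivial $SL_2$ character, in the spirit of the quantum Birkhoff normal form \cite{gui}. This gives a power series $E_1\hbar+E_2\hbar^2+\cdots$, independent of $p$, and finite order at level $p$ forces $E_2\equiv0$ modulo a prime above $p$. The study of $\rho_p$ modulo powers of $1-\zeta$ is due to Gilmer and Masbaum \cite{gm1, gm2} and was continued in \cite{ds}. The rescaled curves used below come from \cite{gmw}, and the highest weight module of Section \ref{secmod} was suggested by \cite{gm2}. We also use Tsuji's formula for the logarithm of a Dehn twist \cite{tsuji}.
\end{rmk}

\begin{rmk}
Let $M_n$ be the mapping torus of $\phi^n$. Its Hennings invariant is zero by \cite{cks}. On the other hand the lifts of $\rho_p(\phi)$ given by the TQFT preserve a lattice \cite{gm1} and are unitary for a suitable $\zeta$. So if $\phi$ has the AMU property then Kronecker's theorem gives, for every large prime $p$, a primitive $p$-th root of unity $\zeta$ with $\limsup_n|\tau_\zeta(M_n)|^{1/n}>1$.
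\end{rmk}

\section{The skein algebra and the WRT representations}
We begin with the Kauffman bracket skein algebra and its action on $V_p$. From it we then build a Lie algebra, an algebraic group and a module, none of which depends on $p$.

\subsection{The skein algebra}
Denote by $K(Z)$ the Kauffman bracket skein module of an oriented 3-manifold $Z$ over $\qb[A^{\pm1}]$, in which a trivial circle equals $-A^2-A^{-2}$. A subscript $\Or$ on this or any derived object means that $\qb$ is replaced by a subring $\Or$. The skein algebra $\K=K(\Sigma\times[0,1])$ is generated by simple closed curves, and $\K_\bbz$ is a finitely generated ring \cite{bul2}.

Fix a handlebody $Y$ with boundary $\Sigma$. Both $\K$ and $K(Y)$ are free over the ground ring, and $K(Y)=\K\vac$, where $\vac$ is the empty link. Choose standard curves $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g$ on $\Sigma$ such that the $\alpha_i$ bound discs in $Y$. Choose also a hyperelliptic involution $\iota$ that extends over $Y$ and preserves $\alpha_1$ and $\beta_1$. Put $H=H_1(\Sigma;\qb)$ and
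$$
h=A+1,\qquad \hbar=-\log(-A)=h+h^2/2+\cdots.
$$

Let $\fm\subset\K$ be the kernel of the homomorphism that sends $A$ to $-1$ and a link with $n$ components to $(-2)^n$. It is generated by $h$ and the elements $\gamma+2$, for simple closed curves $\gamma$. The commutator of two curves is a sum of crossing changes, and each of these is $A-A^{-1}$ times the difference of two knots. By the Leibniz rule it follows that
\begin{equation}\label{comm}
[\K,\K]\subset h\fm,
\end{equation}
also over $\bbz$. We will work with the rescaled algebra and module
$$
U=\sum_{j\ge0}h^{-j}\fm^j\ \subset\ \K[h^{-1}],\qquad M=U\vac\ \subset\ K(Y)[h^{-1}],
$$
and we write $z_\gamma=(\gamma+2)/h\in U$.

Let $Z$ be $\Sigma\times[0,1]$ or $Y$. By \cite{bul1, ps}, $K(Z)/hK(Z)$ is the ring of $SL_2$ characters of $\pi_1Z$, a knot in the class $w$ being identified with $-\tr w$. Let $\fn_Z$ be the ideal of the trivial character and $I$ the augmentation ideal of $\qb[\pi_1Z]$. The trace induces a surjection $\theta:I\to\fn_Z/\fn_Z^2$. The following lemma is well known, cf. \cite{mw}.

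\begin{lemma}\label{cot}
We have $\theta(I^4)=0$, so that $\theta(I^3)$ is a quotient of $H_1(Z;\qb)^{\otimes3}$. The rule $\theta(w-1)\mapsto[w]^2$ identifies $\theta(I)/\theta(I^3)$ with $S^2H_1(Z;\qb)$. If $w$ is null-homologous then $\theta(w-1)=0$.
\end{lemma}

\begin{proof}
For $2\times2$ matrices in characteristic zero, $\tr(x_1x_2x_3x_4)$ is a linear combination of products of two or more traces of shorter words \cite{pro}. Hence $\theta(I^4)=0$. The identity
$$
2\tr(w-1)=\tr\big(w^{-1}(w-1)^2\big)
$$
gives the last assertion and shows that $\theta(I)=\theta(I^2)$. Since the trace is symmetric, $\theta(I)/\theta(I^3)$ is a quotient of $S^2H_1(Z;\qb)$. Now restrict to the diagonal representations with entries $e^{\pm\xi(w)}$, $\xi\in H^1(Z)$, and take the quadratic Taylor coefficient in $\xi$. This gives the stated map onto $S^2H_1(Z;\qb)$, which must then be an isomorphism.
\end{proof}

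\subsection{The WRT representations}\label{secwrt}
Let $p\ge5$ be a prime, $d=(p-1)/2$, and $\zeta$ a primitive $p$-th root of unity. Specialize $A$ to $-\zeta$, so that $h$ becomes $1-\zeta$. We need only the following facts from \cite{bhmv}.
\begin{itemize}
\item[(a)] Embed $Y$ in $S^3$ in the standard way. The Kauffman bracket pairs the skein modules over $\bbq(\zeta)$ of $Y$ and of its complement, and $V_p$ is the quotient of the former by the kernel of this pairing. It is a nonzero finite dimensional $\K_\bbz$-module.
\item[(b)] For $x\in\K_\bbz$ we have $\rho_p(\phi)\,x\,\rho_p(\phi)^{-1}=\phi(x)$ on $V_p$.
\item[(c)] A simple closed curve acts diagonalizably on $V_p$, with eigenvalues among the numbers $-\zeta^j-\zeta^{-j}$, $1\le j\le d$.
\end{itemize}

\begin{lemma}\label{lat}
The image $\A_p$ of $U_\bbz$ in $\End V_p$ is a finitely generated $\bbz[\zeta]$-module. For every simple closed curve $\gamma$ we have $z_\gamma^d\in h^d\A_p$.
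\end{lemma}

\begin{proof}
The pairing in (a) takes values in $\bbz[\zeta]$ on links. So the image of $K(Y)_\bbz$ is a lattice in $V_p$, and the image of $\K_\bbz$, which preserves it, is finitely generated over $\bbz[\zeta]$.

As $\K_\bbz/h\K_\bbz$ is commutative and Noetherian, there are simple closed curves $\gamma_1,\ldots,\gamma_n$ with $h^{-1}\fm_\bbz=\K_\bbz+\sum_i\K_\bbz z_{\gamma_i}$. By (\ref{comm}) this module is closed under commutators, and $[\K_\bbz,z_{\gamma_i}]\subset\K_\bbz$. Reordering products, we find that $U_\bbz$ is spanned over $\K_\bbz$ by the monomials $z_{\gamma_1}^{a_1}\cdots z_{\gamma_n}^{a_n}$. By (c) each $z_{\gamma_i}$ is integral over $\bbz[\zeta]$ as an operator on $V_p$. This proves the first assertion.

The minimal polynomial of $-\zeta-\zeta^{-1}$ is congruent to $(x+2)^d$ modulo $p$. So (c) gives $(\gamma+2)^d\in p\A_p=h^{2d}\A_p$, which is the second assertion.
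\end{proof}

We will use this lemma in the following setting. Let $F$ be a number field and $\Or$ its ring of integers with finitely many primes inverted. Let $p$ be unramified in $F$ and not invertible in $\Or$, and let $\fp$ be a prime above $p$, with residue field $\bbf$. Adjoining $\zeta$ to the $\fp$-adic completion of $\Or$ gives a discrete valuation ring $R$ with uniformizer $h$. We have $\fp R=h^{p-1}R$, and $R/h^kR=\bbf[h]/h^k$ for $k<p$. After extending the scalars of $V_p$ put
$$
\A=R\A_p,\qquad \Sl=\A\vac.
$$
These are nonzero free $R$-modules of finite rank, and there are compatible maps $U_\Or\to\A$ and $M_\Or\to\Sl$. By Nakayama's lemma $\vac\notin h\Sl$. A relation $\vac\in hM$ would hold over some $\Or$, so we also obtain
\begin{equation}\label{nonzero}
\vac\notin hM.
\end{equation}

\subsection{A Lie algebra and an algebraic group}
Fix an integer $k\ge3$. By (\ref{comm}) the bracket $\{x,y\}=h^{-1}[x,y]$ satisfies $\{\fm^i,\fm^j\}\subset\fm^{i+j-1}$. Hence
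$$
\fg=\fm/\fm^{k+1},\qquad \fg_1=\fm/\fm^2
$$
are finite dimensional Lie algebras on which $\Gamma$ acts, preserving the images of the finitely generated groups $\fg_\bbz$ and $(\fg_1)_\bbz$. The rule $x\mapsto\hat x=x/h$ defines Lie homomorphisms $\fg\to U/h^kU$ and $\fg_1\to U/hU$. Their images generate the target algebras, over $\qb$ or over any $\Or$.

For a simple closed curve $\gamma$ let
\begin{equation}\label{L}
L_\gamma=\frac{h}{4\log(-A)}\arccosh^2\Big(-\frac\gamma2\Big)=(\gamma+2)\Big(\frac14+\cdots\Big)\ \in\ \fg,
\end{equation}
where the last factor is a power series in $\gamma+2$ and $h$ with rational coefficients. Tsuji \cite{tsuji} proved that, with the appropriate choice of handedness, $t_\gamma$ acts on the $\fm$-adic completion of $\K$ as the convergent exponential of $\{L_\gamma,\,\cdot\,\}$. Thus $\ad L_\gamma$ is nilpotent on $\fg$ and
\begin{equation}\label{tsuji}
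t_\gamma=\exp(\ad L_\gamma)\quad\text{on }\fg.
\end{equation}
Lemma \ref{cot} provides a $\Gamma$-equivariant surjection $\sigma:\fg\to S^2H\cong\mathfrak{sp}(H)$. We normalize it so that $\sigma(L_\gamma)$ is the logarithm of $t_\gamma$ acting on $H$.

Let $\bG$ be the Zariski closure of the image of $\Gamma$ in $\GL(\fg)\times\Sp(H)$. We identify algebraic groups with their $\qb$-points. Since Dehn twists generate $\Gamma$ and act unipotently, $\bG$ is connected, and each of its elements is a finite product of elements $t_\gamma^s=\exp(s\log t_\gamma)$ with $s\in\qb$. Moreover $\Lie\bG$ is generated by the elements $\log t_\gamma$, cf. Sections 2.2 and 7.6 of \cite{borel}. Let $\fl\subset\fg$ be the Lie subalgebra generated by the $L_\gamma$. By (\ref{tsuji}) and the equivariance of $\sigma$,
$$
\fl\to\Lie\bG,\qquad x\mapsto(\ad x,\sigma(x))
$$
is an equivariant surjective homomorphism with central kernel.

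The space $\fm^j/\fm^{j+1}$ is a quotient of $\fg_1^{\otimes j}$. So by Lemma \ref{cot}, $\fg$ has a $\bG$-stable filtration whose factors are subquotients of the modules $H^{\otimes j}$ with $j\le3k$. The kernel $\bN$ of the surjection $\bG\to\Sp(H)$ is therefore unipotent. By \cite{mostow} there is a Levi decomposition
$$
\bG=\bS\ltimes\bN,\qquad \bS\cong\Sp(H),\qquad \iota\in\bS.
$$
Let $\fs$ be the derived algebra of the preimage of $\Lie\bS$ in $\fl$. It maps isomorphically onto $\Lie\bS$, and $\iota$, being central in $\bS$, acts trivially on it. By Lemma \ref{cot} the $+1$ eigenspace of $\iota$ on $\fg_1$ is $\qb h\oplus\fs$. So
\begin{equation}\label{g1}
\fg_1=\qb h\oplus\fs\oplus\fc,
\end{equation}
where the $-1$ eigenspace $\fc\cong\theta(I^3)$ is a quotient of $H^{\otimes3}$ as an $\bS$-module.

Let $\bT\subset\bS$ be the maximal torus for which $[\alpha_i]$ and $[\beta_i]$ are weight vectors, of weights $\varepsilon_i$ and $-\varepsilon_i$, and let $\ft\subset\fs$ be its Lie algebra. The weights $\sum n_i\varepsilon_i$ of $\fg$ satisfy
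\begin{equation}\label{bound}
\textstyle\sum_i|n_i|\le3k.
\end{equation}
We call $\sum n_i$ the {\em degree} of such a weight. Then $\fs=\fs_2\oplus\fs_0\oplus\fs_{-2}$ with $\fs_0\cong\mathfrak{gl}_g$, while $\fc$ lives in degrees $\pm1$ and $\pm3$. Let $e,f\in\fs$ be the elements with $\sigma(e)=\sigma(\alpha_1+2)$ and $\sigma(f)=\sigma(\beta_1+2)$. They are root vectors of weights $2\varepsilon_1$ and $-2\varepsilon_1$.

\subsection{A highest weight module}\label{secmod}
Through $x\mapsto\hat x$, the Lie algebra $\fg$ acts on $M/h^kM$ and $\fg_1$ acts on $\Mb=M/hM$. The latter module is generated by $\vac$, which is nonzero by (\ref{nonzero}). The central element $h\in\fg_1$ acts as the identity.

\begin{lemma}\label{hw}
The algebra $\fs_0$ acts on $\vac\in\Mb$ by a character $\chi$, and $\fs_2\vac=0$. The module $\Mb$ is the direct sum of its weight spaces. If $\Mb_j$ is the sum of those whose weight differs from $\chi$ by a weight of degree $j$, then $\Mb_j=0$ for $j>0$ and
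$$
\Mb_0=\qb\vac,\qquad \Mb_{-1}=0,\qquad \Mb_{-2}=\fs_{-2}\vac,\qquad \Mb_{-3}=\fc_{-3}\vac.
$$
Moreover $\hat e\hat f\vac=24\,\vac$, and the pairing $\fs_2\times\fs_{-2}\to\Mb_0$, $(x,y)\mapsto\hat x\hat y\vac$, is perfect.
\end{lemma}

\begin{proof}
Consider the natural surjection $\fg_1\to\fn_Y/\fn_Y^2$. If $x\in\fm$ represents an element of its kernel then
$$
x\vac\ \in\ hK(Y)+\fm^2K(Y)\ =\ \qb h\vac+\fm^2K(Y),
$$
so $\hat x$ preserves the line $\qb\vac\subset\Mb$. The surjection commutes with $\iota$. By Lemma \ref{cot} it is induced on $\fs\cong S^2H$ and on $\fc$ by the map $H\to H_1(Y;\qb)$, which kills the $[\alpha_i]$. Hence it kills every element of degree $\ge-1$.

In particular $\qb\vac$ is a module over $\fs_0\oplus\fs_2$, and $\fs_2=\{\fs_0,\fs_2\}$ acts on it by zero. By the PBW theorem $\Mb$ is spanned by products of elements of degrees $-2$ and $-3$ applied to $\vac$. This gives the description of the $\Mb_j$.

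The curves $\alpha_1$ and $\beta_1$ are preserved by $\iota$. So by (\ref{g1}), $z_{\alpha_1}$ and $z_{\beta_1}$ act on $\Mb$ as $\hat e$ and $\hat f$ up to additive constants. In $K(Y)$ we have
$$
\alpha_1\vac=(-A^2-A^{-2})\vac,\qquad \alpha_1\beta_1\vac=(-A^4-A^{-4})\beta_1\vac.
$$
The first equation gives $z_{\alpha_1}\vac\in hM$, so that $z_{\alpha_1}$ acts as $\hat e$. The two together give
$$
(\alpha_1+2)(\beta_1+2)\vac=(2-A^4-A^{-4})(\beta_1+2)\vac+2(A^4+A^{-4}-A^2-A^{-2})\vac.
$$
Dividing by $h^2$ we get $\hat e\hat f\vac=24\,\vac$ in $\Mb$. Thus the pairing, which equals $\chi(\{x,y\})\vac$, is nonzero. It is $\fs_0$-invariant and $\fs_{\pm2}$ are irreducible, so it is perfect.
\end{proof}

\begin{lemma}\label{sep}
If $a$ is a separating simple closed curve then $a+2\in\fm^2$. Hence $L_a\equiv(a+2)/4$ modulo $\fm^3$.
\end{lemma}

\begin{proof}
Using the action of $\Gamma$ we may assume that $a$ bounds a disc in $Y$. By Lemma \ref{cot}, $a+2\in ch+\fm^2$ for some $c\in\qb$, so $z_a$ acts on $\Mb$ as $c$. Since $z_a\vac=h^{-1}(2-A^2-A^{-2})\vac\in hM$, we have $c=0$.
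\end{proof}

Let $D=\qb[h]/h^k$. As $M$ is torsion free, $M/h^kM$ is a free $D$-module, filtered by $k$ copies of $\Mb$. It is thus the direct sum of its generalized $\ft$-weight spaces, which are free $D$-modules reducing modulo $h$ to the weight spaces of $\Mb$. By Lemma \ref{hw} those of weights $\chi$ and $\chi-2\varepsilon_1$ have rank one. They are generated by a vector $v$ and by $\hat fv$, where
\begin{equation}\label{v}
v\equiv\vac,\qquad \hat e\hat fv\equiv24\,\vac\qquad\text{modulo }h.
\end{equation}

Let $\fz$ be the space of $\bT$-invariants in $\fm^2/\fm^{k+1}$. If $X\in\fz$ then $\hat X$ is divisible by $h$ and commutes with $\ft$. So there are $b_0,b_1\in hD$ with
\begin{equation}\label{b}
\hat Xv=b_0v,\qquad \hat X\hat fv=b_1\hat fv.
\end{equation}
We define linear forms $E_1,\ldots,E_{k-1}$ on $\fz$ by
\begin{equation}\label{E}
b_1-b_0=E_1(X)\hbar+E_2(X)\hbar^2+\cdots+E_{k-1}(X)\hbar^{k-1}.
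\end{equation}
If $X$ is central in $\fg$ then $b_0=b_1$. Hence $E_j(X)$ depends only on $\ad X$.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}
We say that $\phi$ has the {\em normal form} $(t,X)\in\bT\times\fz$ if there is $\psi\in\bG$ such that
$$
\phi=\psi\;t\exp(\ad X)\;\psi^{-1}\quad\text{on }\fg.
$$
The main step is the following criterion.

\begin{prop}\label{crit}
Suppose that $\phi\in\Gamma$ has a normal form $(t,X)$ with $E_j(X)\ne0$ for some $j\ge2$. Then $\phi$ has the AMU property.
\end{prop}

We must also know that the hypothesis can be met. For this, and for the rest of this section, take $k=3$. Let $W\subset\fg$ be the span of the brackets $\{L_a,L_b\}$, where $a$ and $b$ are separating curves. By Lemma \ref{sep} it lies in $\fm^3/\fm^4$. It is contained in $\fl$, and it is stable under $\Gamma$ and hence under $\bG$.

\begin{prop}\label{nonvan}
The linear form $E_2$ is not identically zero on $W^{\bT}$.
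\end{prop}

These propositions are proved in Sections \ref{seccrit} and \ref{secnon}. We now deduce the theorems from them.

First note that every element of $\Lie\bN^{\bT}$ has the form $\ad X$ with $X\in\fz$. Indeed it comes from a $\bT$-invariant element of $\fl\cap\ker\sigma$. Since $\fc$ has no zero weight, the image of that element in $\fg_1$ is a multiple of the central element $h$, which we may subtract. So $E_2$ is a linear form on $\Lie\bN^{\bT}$, and it is nonzero by Proposition \ref{nonvan}.

\begin{proof}[Proof of Theorem \ref{thm1}]
The centralizer of $\bT$ in $\bG$ is the Cartan subgroup $\bT\times\bN^{\bT}$. The conjugation map $\bG\times(\bT\times\bN^{\bT})\to\bG$ is dominant by Theorem 11.10 of \cite{borel}. It remains dominant on the dense open set where $E_2(\log u)\ne0$, $u$ being the coordinate in $\bN^{\bT}$. The image of this set therefore contains a nonempty open subset of $\bG$. So there is a nonzero regular function $P$ on $\bG$ such that every element with $P\ne0$ has a normal form with $E_2\ne0$. Replacing $P$ by the product of its Galois conjugates, we may assume that it is a polynomial with rational coefficients. The first assertion now follows from Proposition \ref{crit}, applied with the action of $\Gamma$ on the lattice given by $\fg_\bbz\oplus H_1(\Sigma;\bbz)$.

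For the second assertion let $\hat\Gamma$ be the closure of the image of $\Gamma$ in $\GL_N(\bbz_2)$, a compact $2$-adic analytic group. As $\bG$ is connected, every coset of a finite index subgroup of $\Gamma$ is Zariski dense in $\bG$. So the analytic function $P$ does not vanish on any nonempty open subset of $\hat\Gamma$, and its zero set has Haar measure zero. Given $\epsilon>0$, there is then a finite quotient $Q$ of $\hat\Gamma$ in which the image of the zero set has at most $\epsilon|Q|$ elements.

At time $n$ the random walk on $Q$ is asymptotically uniform on a coset of a normal subgroup with cyclic quotient. This subgroup has index at most $10$, because $H_1(\Gamma;\bbz)$ has order at most $10$. The upper limit of the probability that $P=0$ is therefore at most $10\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take the Jordan decomposition of $\phi$ in $\bG$, and conjugate it by some $\psi$ to $tu$ with $t\in\bT$ and $u$ unipotent. As $t$ has distinct eigenvalues on $H$, we have $u\in\bN$. By (\ref{bound}) and non-resonance, a vector of $\fg$ or of $\Lie\bN$ that is fixed by $t$ is fixed by $\bT$. So $u\in\bN^{\bT}$, and $\phi$ has a normal form $(t,X)$.

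The elements $\psi^{-1}\{L_a,L_b\}$ span $W$. By Proposition \ref{nonvan} we can choose $a$ and $b$ so that the weight zero component $X_0$ of $X_1=\psi^{-1}\{L_a,L_b\}$ satisfies $E_2(X_0)\ne0$. Since $\{\fm^2,\fm^3\}$ vanishes in $\fg$, the commutator $[t_a,t_b]$ acts as $\exp(\ad\{L_a,L_b\})$, and
$$
\psi^{-1}\phi\,[t_a,t_b]^n\psi=t\exp\ad(X+nX_1).
$$
By non-resonance there is $X_2\in W$ with $(1-t^{-1})X_2=n(X_1-X_0)$. Conjugation by $\exp(\ad X_2)\in\bN$ turns the right side into $t\exp\ad(X+nX_0)$. The number $E_2(X)+nE_2(X_0)$ vanishes for at most one $n$, and Proposition \ref{crit} applies to all the others.
\end{proof}

\section{Proof of Proposition \ref{crit}}\label{seccrit}
The idea is to transport the vector $v$ to an eigenvector of a power of $\rho_p(\phi)$ modulo $h^k$, and to compare the eigenvalues found in this way with the $p$-th roots of unity.

\subsection{Two lemmas}
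Let $p$, $d$ and $R$ be as in Section \ref{secwrt}.

\begin{lemma}\label{exp}
Let $x$ be an element of an $\bbf_p$-algebra with $x^d=0$, and put $\exp(x)=\sum_{i<d}x^i/i!$. Then for all $y$
$$
\exp(x)\,y\,\exp(-x)=\sum_{n<p}\frac{(\ad x)^n(y)}{n!}.
$$
In particular $\exp(-x)$ is the inverse of $\exp(x)$.
\end{lemma}

\begin{proof}
The right side is the sum of the terms $x^iy(-x)^j/(i!\,j!)$ with $i+j<p$. Those with $i\ge d$ or $j\ge d$ vanish, and all pairs with $i,j<d$ occur because $2d-2<p$.
\end{proof}

Put $c_i=(\zeta^i-1)/h$ for $0\le i<p$. These elements of $R$ are distinct modulo $h$.

\begin{lemma}\label{tors}
Let $B=1+hC$ be an automorphism of finite order of a free $R$-module of finite rank, where $C$ is an endomorphism of that module. Then $\prod_{i=0}^{p-1}(C-c_i)=0$.
\end{lemma}

\begin{proof}
An eigenvalue $\omega$ of $B$ is a root of unity, and the valuation of $\omega-1$ is at least that of $h$. Only the $p$-th roots of unity have this property. Since $B$ is diagonalizable over a field, $\prod_i(B-\zeta^i)=0$. Now divide by $h^p$.
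\end{proof}

\subsection{\boldmath Reduction modulo $p$}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $\phi=\psi\,t\exp(\ad X)\,\psi^{-1}$ with $E_j(X)\ne0$ and $j\ge2$. Write $\psi=t_{\gamma_1}^{s_1}\cdots t_{\gamma_r}^{s_r}$. Only finitely many algebraic numbers are involved in what follows, so there is a ring $\Or$ as in Section \ref{secwrt} with these properties.
\begin{itemize}
\item[(i)] The $\Or$-module $\fg_\Or$ is free. It has a basis of eigenvectors of $t$, and the eigenvalues are units of $\Or$.
\item[(ii)] Each $s_i$ lies in $\Or$, and $L_{\gamma_i}$ is represented by $\gamma_i+2$ times a polynomial in $\gamma_i$ and $h$ over $\Or$.
\item[(iii)] The elements $e$ and $f$ lie in $\fg_\Or$, and $X$ is represented by an element of $\fm_\Or^2$.
\item[(iv)] The elements $v$, $b_0$ and $b_1$ are defined over $\Or$, and (\ref{v}) and (\ref{b}) hold in $M_\Or/h^kM_\Or$.
\item[(v)] The numbers $E_j(X)$ and $(k+\dim\fg)!$ are units of $\Or$.
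\end{itemize}
Let $p>2k$ be a prime that is unramified in $F$ and not invertible in $\Or$. This excludes only finitely many primes. We will show that $\rho_p(\phi)$ has infinite order.

Take $\fp$, $R$, $\A$ and $\Sl$ as in Section \ref{secwrt}. The map $x\mapsto\hat x$ is a Lie homomorphism from $\fg_\Or/\fp\fg_\Or$ to $\A/h^k\A$, and its image generates $\A/h^k\A$ as an $R$-algebra.

{\em Step 1: two eigenvectors}. Since $d\ge k$, Lemma \ref{lat} and (ii) show that $\hat L_{\gamma_i}^d=0$ in $\A/h^k\A$. Put
$$
\hat\psi=\exp(s_1\hat L_{\gamma_1})\cdots\exp(s_r\hat L_{\gamma_r})\ \in\ \A/h^k\A.
$$
We have $p>\dim\fg$ by (v). So Lemma \ref{exp} and (\ref{tsuji}) show that $\hat\psi$ is invertible and that
$$
\hat\psi\,\hat x\,\hat\psi^{-1}=\widehat{\psi(x)},\qquad x\in\fg_\Or.
$$
Let $X'=\psi(X)$, $f'=\psi(f)$ and $v'=\hat\psi v\in\Sl/h^k\Sl$. Then $\hat X'$ is divisible by $h$, and (\ref{b}) gives
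\begin{equation}\label{eig}
\hat X'v'=b_0v',\qquad \hat X'\hat f'v'=b_1\hat f'v'.
\end{equation}
By (\ref{v}) and the fact that $\vac\notin h\Sl$, the vector $\hat f'v'$ is nonzero modulo $h$.

{\em Step 2: a power of $\phi$}. Let $m=|\bbf|-1$, which is prime to $p$. By (i), $t^m$ acts trivially on $\fg_\Or/\fp\fg_\Or$. As $t$ commutes with $\ad X$, it follows that $\phi^m$ acts there as $\exp(m\ad X')$. Let $B$ be the automorphism of $\A$ given by conjugation by $\rho_p(\phi)^m$, and put
$$
u=\exp(m\hat X')\in\A/h^k\A.
$$
The exponential makes sense because $\hat X'$ is divisible by $h$ and $k<p$. By fact (b) of Section \ref{secwrt}, $B$ agrees with conjugation by $u$ on the generators $\hat x$, and hence on all of $\A/h^k\A$. In particular $B=1+hC$ with $C\in\End_R\A$.

Put $u_0=\exp(-mb_0)\,u$. By (\ref{eig}) we have
\begin{equation}\label{int}
B(y)\,v'=u_0\,yv'\quad\text{for all }y\in\A,\qquad u_0\hat f'v'=\exp\big(m(b_1-b_0)\big)\hat f'v'.
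\end{equation}
Write $u_0=1+hC'$ and $\exp(m(b_1-b_0))=1+hc$, where $C'$ and $c$ are defined modulo $h^{k-1}$. Since $\Sl$ is free, we may divide (\ref{int}) by $h$ and obtain
\begin{equation}\label{int2}
C(y)\,v'=C'yv',\qquad C'\hat f'v'=c\,\hat f'v'\qquad\text{in }\Sl/h^{k-1}\Sl.
\end{equation}

{\em Step 3: the contradiction}. Suppose that $\rho_p(\phi)$ has finite order. Then so does $B$, and $\prod_i(C-c_i)=0$ by Lemma \ref{tors}. Apply this operator to a lift of $\hat f'$ and use (\ref{int2}). We get
$$
\prod_{i=0}^{p-1}(c-c_i)\;\hat f'v'=0\qquad\text{in }\Sl/h^{k-1}\Sl.
$$
As $\hat f'v'$ is nonzero modulo $h$, the product vanishes in $R/h^{k-1}R$. At most one factor is a non-unit, so $c\equiv c_i$ modulo $h^{k-1}$ for some $i$. In other words
$$
\exp\big(m(b_1-b_0)\big)=\zeta^i=\exp(-i\hbar)\qquad\text{in }R/h^kR=\bbf[h]/h^k.
$$
Taking logarithms gives $m(b_1-b_0)=-i\hbar$. Comparing the coefficients of $\hbar^j$ in (\ref{E}), we find $mE_j(X)=0$ in $\bbf$. This contradicts (v).
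\end{proof}

\section{Proof of Proposition \ref{nonvan}}\label{secnon}
In this section $k=3$. For $X\in W$ let $\xi(X)$ be the operator $X/h^3$ on $\Mb$. It is well defined because $h^{-3}\fm^4\subset hU$, and $\xi(\{x,X\})=[\hat x,\xi(X)]$ for $x\in\fs$. If $X\in W^{\bT}$ then $\hat X=h^2\xi(X)$. So $E_2(X)$ is the eigenvalue of $\xi(X)$ on $\hat f\vac$ minus its eigenvalue on $\vac$.

By the {\em compression} of an operator on $\Mb$ we mean its restriction to $\Mb_{-2}$ followed by the projection onto $\Mb_{-2}$.

\subsection{\boldmath A consequence of the vanishing of $E_2$}

\begin{lemma}\label{scalar}
If $E_2$ vanishes on $W^{\bT}$ then the compression of $\xi(X)$ is a scalar for every $X\in W$.
\end{lemma}

\begin{proof}
Let $\ell:\Mb\to\qb$ be the projection onto $\Mb_0=\qb\vac$, and define $\omega\in W^*$ by $\omega(X)=\ell(\xi(X)\vac)$. This form is $\fs_0$-invariant. Let $x\in\fs_2$ and $y\in\fs_{-2}$. We have $\hat x\vac=0$, $\ell\hat y=0$ and $\ell\hat x\hat y=\chi(\{x,y\})\ell$. Expanding the double commutator we obtain
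\begin{equation}\label{double}
\omega\big(\{x,\{y,X\}\}\big)=\chi(\{x,y\})\,\omega(X)-\ell\big(\hat x\,\xi(X)\,\hat y\vac\big).
\end{equation}
For $x=e$, $y=f$ and $X\in W^{\bT}$ the right side equals $-24E_2(X)$, which is zero by assumption. If $X$ is a weight vector of nonzero weight then $\omega(\{e,\{f,X\}\})=0$ as well.

Thus $\omega$ is a vector of weight zero in the finite dimensional module $W^*$, and $f\cdot(e\cdot\omega)=0$. It is therefore invariant under the copy of $\mathfrak{sl}_2$ generated by $e$ and $f$. Together with $\fs_0$ this generates $\fs$. So the left side of (\ref{double}) vanishes for all $x$, $y$ and $X$. Since the pairing in Lemma \ref{hw} is perfect, this says that the compression of $\xi(X)$ is $\omega(X)$.
\end{proof}

\subsection{Separating meridians}
Let $M'=\Mb_0\oplus\Mb_{-2}\oplus\Mb_{-3}$. By Lemma \ref{hw} and its proof, $x\mapsto\hat x\vac$ induces a surjection
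\begin{equation}\label{surj}
\fn_Y/\fn_Y^2\to M'/\Mb_0,\qquad \kappa+2\mapsto h^{-1}(\kappa+2)
\end{equation}
for knots $\kappa\subset Y$. It maps $\theta(I^3)$ onto $\Mb_{-3}$ and identifies $S^2H_1(Y;\qb)$ with $\Mb_{-2}$.

Let $a$ be a separating curve that bounds a disc in $Y$. By Lemma \ref{sep}, $C_a=(a+2)/h^2$ lies in $U$. The disc gives decompositions $\pi_1Y=G'*G''$ and $H_1(Y;\qb)=H'\oplus H''$. Let $P_a$ be the projection of $S^2H_1(Y;\qb)$ onto $H'H''$ along $S^2H'\oplus S^2H''$.

\begin{lemma}\label{Ca}
The operator $C_a$ preserves $\Mb_0$, $\Mb_0\oplus\Mb_{-3}$ and $M'$. Its compression is $-4-32P_a$.
\end{lemma}

\begin{proof}
Clearly $C_a\vac=-4\vac$ in $\Mb$. Choose a basis of $\pi_1Y$ made of bases of $G'$ and $G''$. Since $\theta(I^4)=0$, the space $\fn_Y/\fn_Y^2$ is spanned by the elements $\theta(w-1)$, where $w$ is a positive word of length at most $3$. Every such word is conjugate to a product $w'w''$ with $w'\in G'$ and $w''\in G''$.

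Represent $w'w''$ by a knot $\kappa$ that meets the disc twice. Cutting it along the disc and reconnecting the ends on each side gives a link $\kappa'\kappa''$, whose components represent $w'$ and $w''$. The usual formula for a circle around two strands is
$$
a\kappa=(-A^6-A^{-6})\,\kappa+(2-A^4-A^{-4})\,\kappa'\kappa''.
$$
Put $\nu=\kappa+2$, $\nu'=\kappa'+2$ and $\nu''=\kappa''+2$. Then modulo $h^4K(Y)$
\begin{align*}
(a+2)\nu&\equiv\hbar^2\big(-36\kappa-16\kappa'\kappa''-8\big)\\
&=\hbar^2\big(-4\nu-32(\nu-\nu'-\nu'')-16\nu'\nu''\big).
\end{align*}
Divide by $h^3$. The term $\nu'\nu''$ lies in $\fm^2K(Y)+hK(Y)$, so it contributes only to $\Mb_0$. Hence $C_a$ preserves $M'$, and (\ref{surj}) intertwines it with
$$
-4-32(1-r'_*-r''_*),
$$
where $r'$ and $r''$ are the retractions of $\pi_1Y$ onto $G'$ and $G''$. This operator preserves $\theta(I^3)$ and induces $-4-32P_a$ on $S^2H_1(Y;\qb)$.
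\end{proof}

\begin{proof}[Proof of Proposition \ref{nonvan}]
Let $x_1,\ldots,x_g$ be the basis of $H_1(Y)$ given by the handles. Let $a$ bound a disc that separates the first handle from the others. Let $b$ be the image of $a$ under a handle slide that sends $x_1$ to $x_1+x_2$ and fixes the other $x_i$. Then
$$
P_a(x_1^2)=0,\qquad P_b(x_1^2)=-2(x_1+x_2)x_2,
$$
and so $[P_a,P_b](x_1^2)=-2x_1x_2$.

By Lemma \ref{sep} we have $\xi(\{L_a,L_b\})=\frac1{16}[C_a,C_b]$. By Lemma \ref{Ca} the compression of this operator is $64[P_a,P_b]$, which is not a scalar. So Lemma \ref{scalar} shows that $E_2$ does not vanish on $W^{\bT}$.
\end{proof}

\end{document}
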